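# Admissible replacements from presheaves on lists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A symmetric monoidal model category is *admissible* if, for every coloured symmetric operad in it, the algebras carry the *transferred* model structure: weak equivalences and fibrations are detected on underlying objects.

**Previous results.** The main theorem of Bayındır and Chorny [BC] says that every combinatorial simplicial symmetric monoidal model category is symmetric monoidally Quillen equivalent to an admissible one. Their proof uses four Quillen equivalences:

1. Muro's modification of the unit [Mu1];
2. a presentation by presheaves;
3. passage to symmetric spectra;
4. passage to the positive stable model structure.

Admissibility then comes from a theorem of Pavlov and Scholbach [PS3], which rests on [PS1, PS2].

A second route passes through ∞-categories. Nikolaus and Sagave [NS] represent every presentably symmetric monoidal ∞-category by a model category in which simplicial operads are admissible. Arakawa [Ar] shows that any two combinatorial models are connected by symmetric monoidal Quillen equivalences, which also removes the simplicial hypothesis.

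**What is new.** We give a direct proof with a single Quillen equivalence. It uses no spectra, no ∞-categories, no modification of the unit and no earlier admissibility theorem. The idea is to take presheaves on *finite lists* of small cofibrant objects. Their convolution is given by a coproduct formula, (1) below, which shows both that it is homotopy invariant and that symmetric groups act freely.

**Conventions.** Let $\mathcal V$ be a combinatorial symmetric monoidal model category in which every object is cofibrant. The reader may take simplicial sets.

A *monoidal $\mathcal V$-model category* is a $\mathcal V$-model category with an enriched biclosed monoidal structure satisfying the pushout-product axiom and the unit axiom. The latter says that a cofibrant replacement of the unit remains a weak equivalence after tensoring on either side with a cofibrant object. The *very strong unit axiom*, assumed in [BC], asks this for all objects.

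A *monoidal Quillen equivalence* has a strong monoidal left adjoint that sends a cofibrant replacement of the unit to a weak equivalence.

**Theorem.** *Let $\mathcal M$ be a combinatorial monoidal $\mathcal V$-model category. There are a left proper combinatorial monoidal $\mathcal V$-model category $\mathcal N$, satisfying the very strong unit axiom, and a monoidal left Quillen equivalence $L\colon\mathcal N\to\mathcal M$. They can be chosen as follows.*

**(a)** *If $\mathcal M$ is symmetric, then $\mathcal N$ and $L$ are symmetric and $\mathcal N$ is admissible.*

**(b)** *Without symmetry, the algebras in $\mathcal N$ over any coloured nonsymmetric operad in $\mathcal V$ carry the transferred model structure. So do the modules over any monoid in $\mathcal N$.*

Part (a) is proved in §§2–5. It includes the enriched version in [BC], without their finite presentability hypothesis on $\mathcal V$. Part (b), proved in §6, makes precise the nonsymmetric analogue asserted in [BC], using the setting of [Mu2]. In §7 we also recover their rectification theorem.

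**Standard tools.** Besides basic model category theory, we use the following.

- **Convolution** [Da, IK]. Presheaves on a small (symmetric) monoidal $\mathcal V$-category $\mathcal C$ form a biclosed (symmetric) monoidal category, with strong monoidal Yoneda embedding. A strong (symmetric) monoidal $\mathcal V$-functor $\mathcal C\to\mathcal M$ extends to a strong (symmetric) monoidal left adjoint on presheaves.
- **Localization** [Du, Proposition 3.2]. Let $L$ be a left Quillen functor between combinatorial model categories, with left proper source and invertible derived counit. Then $L$ becomes a Quillen equivalence after left Bousfield localization of its source at a set of maps.
- **Cofibrant sources** [Ba, Corollaries 2.7–2.8]. If the generating cofibrations of a combinatorial model category have cofibrant sources, its generating trivial cofibrations can be chosen with cofibrant sources.
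- **Transfer** [SS, Lemma 2.3]. Consider a monad on a combinatorial model category that preserves filtered colimits. Its algebras carry the transferred model structure if transfinite composites of pushouts of free maps on generating trivial cofibrations are weak equivalences.

**Credit.** Presentation by presheaves is Dugger's idea, used monoidally in [BC]. Our category of lists is a variant of the monoidal envelope of an operad, and (1) is analogous to the tensor product of right modules over an operad [Fr]. Using positivity to obtain free actions comes from symmetric spectra, where it is due to J. Smith; see [MMSS, EM, Ha].

## 2. Lists

Until §6, $\mathcal M$ is symmetric. Write $\mathbf 1$ for its unit and $\operatorname{Map}$ for its $\mathcal V$-valued hom.

Let $Q$ be an accessible cofibrant replacement functor, with $QX\to X$ a trivial fibration. By [Du, Proposition 2.3] and [AR, Theorem 2.19], we can choose a regular cardinal $\lambda$ such that:

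- $\mathcal M$ and $\mathcal V$ are locally $\lambda$-presentable, and their weak equivalences are closed under $\lambda$-filtered colimits;
- $Q$ preserves $\lambda$-filtered colimits, and $\mathbf 1$ is $\lambda$-presentable;
- $Q$, the tensor product and the action of $\mathcal V$ preserve $\lambda$-presentable objects.

Then $\operatorname{Map}(a,-)$ preserves $\lambda$-filtered colimits for every $\lambda$-presentable $a$. Put $e=Q\mathbf 1$. Let $\mathcal G\subset\mathcal M$ be a small full $\mathcal V$-subcategory of cofibrant $\lambda$-presentable objects that represents all their isomorphism classes, contains $e$, and is closed under $\otimes$.

Define a $\mathcal V$-category $\mathcal C$ whose objects are the finite lists $c=(c_1,\dots,c_m)$ of objects of $\mathcal G$. Put $|c|=c_1\otimes\dots\otimes c_m$, with $|\emptyset|=\mathbf 1$. For $d=(d_1,\dots,d_n)$, set

$$\mathcal C(c,d)=\coprod_f\ \operatorname{Map}(|f^{-1}0|,\mathbf 1)\otimes\bigotimes_{k=1}^n\operatorname{Map}(|f^{-1}k|,d_k).$$

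Here $f$ runs over the functions $\{1,\dots,m\}\to\{0,\dots,n\}$ **whose image contains $1,\dots,n$**, and $f^{-1}k$ denotes the corresponding sublist of $c$.

Thus a morphism $(f,\varphi)$ sends a nonempty sublist to each $d_k$ by a map $\varphi_k$. It *discards* the remaining entries by a map $\varphi_0$ to $\mathbf 1$. We describe constructions on such elements; they involve only tensoring and composing, so they make sense in any $\mathcal V$.

The composite $(g,\psi)(f,\varphi)$ has function $gf$, where $g(0)=0$. Its $l$-th component is $\psi_l\circ\bigotimes_{g(k)=l}\varphi_k$, with unit factors suppressed. Concatenation makes $\mathcal C$ symmetric monoidal; on morphisms, the two $0$-th components are tensored together. The axioms follow from coherence in $\mathcal M$.

Tensoring all components makes $|-|\colon\mathcal C\to\mathcal M$ strong symmetric monoidal. Let $\mathcal P=[\mathcal C^{\mathrm{op}},\mathcal V]$, with convolution $\otimes$ and representables $Y_d$. We obtain an adjunction

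$$L\colon\mathcal P\rightleftarrows\mathcal M\colon R,\qquad LY_d=|d|,\qquad RX(c)=\operatorname{Map}(|c|,X),$$

with $L$ strong symmetric monoidal. The unit of $\mathcal P$ is $Y_\emptyset=R\mathbf 1$.

For **every** presheaf $Z$, we have

$$(Y_d\otimes Z)(c)\ \cong\ \coprod_f\ Z(f^{-1}0)\otimes\bigotimes_{k=1}^n\operatorname{Map}(|f^{-1}k|,d_k),\tag{1}$$

with $f$ as above. Indeed, both sides preserve weighted colimits in $Z$. For $Z=Y_{d'}$, both equal $\mathcal C(c,dd')$, naturally in $d'$. A permutation of $d$ acts on the indices $f$ by postcomposition.

## 3. The Quillen equivalence

A *cell* is a map $Y_d\otimes i$, where $i$ is a cofibration of $\mathcal V$. It is *positive* if $d\neq\emptyset$. Since all objects of $\mathcal V$ are cofibrant, the tensor product of any presheaf with a cell is an objectwise cofibration. It is objectwise trivial if $i$ is trivial.

Transfer therefore gives a combinatorial model structure $\mathcal P_+$ whose fibrations and weak equivalences are detected on nonempty lists. Call these weak equivalences *positive equivalences*; "objectwise" will always include the empty list.

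The cofibrations are generated by positive cells. They are objectwise cofibrations, so $\mathcal P_+$ is left proper. The functor $L$ is left Quillen because $|d|$ is cofibrant for $d\ne\emptyset$.

**Lemma 1.** *For every $X\in\mathcal M$ and every cofibrant replacement $F\to RX$ in $\mathcal P_+$, the adjoint $LF\to X$ is a weak equivalence.*

*Proof.* Define $p\colon\mathcal C\to\mathcal C$ by $pc=(e,c_1,\dots,c_m)$. On a morphism, $p$ merges the discarded entries into the new entry, using

$$\mathrm{id}_e\otimes\varphi_0\colon e\otimes|f^{-1}0|\to e.$$

The other components are unchanged, and the new $0$-th component is $\mathrm{id}_{\mathbf 1}$. Define $s\colon\mathcal G\to\mathcal C$ by $sa=(a)$, and $t\colon\mathcal C\to\mathcal G$ by $tc=|pc|$.

Discarding $e$, or merging all entries, gives natural maps $c\leftarrow pc\to stc$. So for each presheaf $Z$ there are natural maps

$$Z\longrightarrow p^*Z\longleftarrow t^*s^*Z.$$

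For $Z=RX$, the second is an isomorphism. If $X$ is fibrant, the first is a positive equivalence by the unit axiom.

Give presheaves on $\mathcal G$ the projective model structure. The functors $p^*,s^*,t^*$ preserve weak equivalences, so they descend to homotopy categories. Let $a\in\mathcal G$ and let $X$ be fibrant. By the zigzag, a morphism $\theta\colon Ra\to RX$ in $\operatorname{Ho}\mathcal P_+$ is determined by $s^*\theta$. But $s^*Ra$ is represented by $a$. By Yoneda, $\theta$ is therefore determined by $\theta u$, where $u\colon Y_{(a)}\to Ra$ classifies $\mathrm{id}_a$.

By the derived adjunction, $\mathbb Lu\colon a\to\mathbb L(Ra)$ is an epimorphism in $\operatorname{Ho}\mathcal M$. The counit $\mathbb L(Ra)\to a$ is a left inverse to it, so both are invertible. This proves the lemma for objects of $\mathcal G$.

For general $X$, we may replace $X$ by $QX$, since $R$ preserves trivial fibrations. Then $X$ is a $\lambda$-filtered colimit of objects $a_k\in\mathcal G$, and $R$ preserves this colimit. Take a projectively cofibrant replacement $F_k\to Ra_k$ of the diagram. Then $\operatorname{colim}F_k\to RX$ is a cofibrant replacement. Its adjoint is the $\lambda$-filtered colimit of the weak equivalences $LF_k\to a_k$. ∎

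Localization now gives a left proper combinatorial model structure $\mathcal N$ on $\mathcal P$, with the cofibrations of $\mathcal P_+$, for which $L$ is a Quillen equivalence. From now on, "weak equivalence" of presheaves refers to $\mathcal N$. In particular:

> **(W)** A map between cofibrant presheaves is a weak equivalence if and only if its image under $L$ is one.

Let $Y_d\otimes i$ be any cell, positive or not, and let $j$ be a cofibration. The pushout product $(Y_d\otimes i)\,\square\,j$ is a cofibration, because $Y_d\otimes Y_{d'}=Y_{dd'}$.

It is trivial if $j$ is. To see this, we may assume that $j$ has cofibrant source. Then (W) applies, and $L$ sends the map to the trivial cofibration $|d|\otimes(i\,\square\,Lj)$. Thus $\mathcal N$ satisfies the pushout-product axiom and, taking $d=\emptyset$, is a $\mathcal V$-model category.

Let $q\colon E\to Y_\emptyset$ be a cofibrant replacement in $\mathcal P_+$. Since $Y_\emptyset=R\mathbf 1$, Lemma 1 shows that $Lq$ is a weak equivalence.

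## 4. Tensor products and symmetric powers

We use one general observation.

> **(H)** The following are homotopy colimits in $\mathcal N$: pushouts along objectwise cofibrations; transfinite composites of objectwise cofibrations; and orbits of $\Sigma_n$-presheaves whose values are projectively cofibrant in $\mathcal V^{\Sigma_n}$.

Indeed, each is a homotopy colimit in $\mathcal V$ at every list. Evaluations at nonempty lists are left Quillen on $\mathcal P_+$, and they preserve and jointly detect its weak equivalences. So these are homotopy colimits in $\mathcal P_+$, and hence in its localization.

In particular, objectwise cofibrations that are weak equivalences are closed under pushout and transfinite composition.

**Lemma 2.** *Let $w$ be a weak equivalence between cofibrant presheaves, or let $w=q$. Then $Z\otimes w$ is a weak equivalence for every presheaf $Z$.*

*Proof.* Suppose a map $g$ has the property that $Y_d\otimes v\otimes g$ is a weak equivalence for all lists $d$ and all $v\in\mathcal V$. Induction over cells, using (H), shows that $X\otimes g$ is a weak equivalence whenever $X$ is a retract of a cell complex. The cells need not be positive.

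Every objectwise equivalence has this property, by (1).

So does $w$. If $w=q$ and $d=\emptyset$, the map $v\otimes q$ is a positive equivalence. In all other cases (W) applies, and $|d|\otimes v\otimes Lw$ is a weak equivalence by the axioms for $\mathcal M$.

The small object argument gives a functorial objectwise equivalence $\widetilde Z\to Z$ with $\widetilde Z$ a cell complex. The source and target of $w$ are retracts of cell complexes. Hence $Z\otimes w$ is weakly equivalent to $\widetilde Z\otimes w$, which is a weak equivalence. ∎

The case $w=q$ is the very strong unit axiom. So $\mathcal N$ is a symmetric monoidal model category, and $L$ is a symmetric monoidal Quillen equivalence.

**Lemma 3.** *Let $j\colon K\to K'$ be a cofibration between cofibrant presheaves. Let $Z$ be any presheaf with a $\Sigma_n$-action, $n\geq1$. At every list, $Z\otimes j^{\square n}$ is a projective cofibration between projectively cofibrant objects of $\mathcal V^{\Sigma_n}$.*

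*Proof.* By passing to retracts, assume that $K'$ is a complex of positive cells and that $K$ is an initial segment. Write the cells as $Y_{d^\alpha}\otimes i_\alpha$ for $\alpha<\kappa$. Let $K_\alpha$ be the stage just after attaching cell $\alpha$.

For a downward closed subset $D$ of the product poset $\kappa^n$, put

$$K_D=\operatorname*{colim}_{(\alpha_1,\dots,\alpha_n)\in D}K_{\alpha_1}\otimes\dots\otimes K_{\alpha_n}.$$

The target of $j^{\square n}$ is $K_{\kappa^n}$. Its source is $K_D$ for the set $D$ of tuples containing at least one cell of $K$. Adding to $D$ a minimal tuple outside it attaches the pushout product of the corresponding cells.

The poset $\kappa^n$ is well founded. We can therefore build first the source and then the target by adding one $\Sigma_n$-orbit $\omega$ of minimal tuples at a time. After tensoring with $Z$, each step is an equivariant pushout of

$$\coprod_{(\alpha_1,\dots,\alpha_n)\in\omega}(Y_{d^{\alpha_1}\cdots d^{\alpha_n}}\otimes Z)\otimes(i_{\alpha_1}\square\cdots\square\, i_{\alpha_n}).$$

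By (1), the value of this map at $c$ is a coproduct of cofibrations indexed by the tuples $(\alpha_1,\dots,\alpha_n,f)$. Each index determines $n$ **disjoint nonempty** sets of positions in $c$, namely the preimages of $d^{\alpha_1},\dots,d^{\alpha_n}$. The group $\Sigma_n$ permutes these sets, so it acts freely on the indices. The map is thus freely induced from a cofibration of $\mathcal V$, and is a projective cofibration. ∎

**Corollary 4.** *The map $Z\otimes_{\Sigma_n}j^{\square n}$ is an objectwise cofibration. It is a weak equivalence if $j$ is.*

*Proof.* The first claim follows from Lemma 3. If $j$ is trivial, then $j^{\square n}$ is a weak equivalence between cofibrant objects, so $Z\otimes j^{\square n}$ is a weak equivalence by Lemma 2. By Lemma 3 and (H), the orbits of its source and target are homotopy orbits. ∎

## 5. Admissibility

It remains to apply the usual filtration of a free extension [EM, Ha]. We recall its proof, which also works in §6.

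Let $O$ be a coloured operad, $A$ an $O$-algebra, and $x,y$ colours. For an object $X$ placed in colour $x$, let $A[X]$ be the coproduct of $A$ with the free algebra $O(X)$. It is the quotient of $O(A\sqcup X)$ by the relations of $A$. These relations preserve the number of letters from $X$, which we call the degree. Hence

$$A[X]_y=\coprod_{n\ge0}U_n\otimes_{\Sigma_n}X^{\otimes n},\qquad U_0=A_y,\tag{2}$$

where $U_n=O_A(x,\dots,x;y)$ is an entry of the enveloping operad.

**Lemma 5.** *Let $j\colon K\to K'$ be placed in colour $x$, and let $B=A\sqcup_{O(K)}O(K')$. Then $A_y\to B_y$ is a sequential composite of pushouts of the maps $U_n\otimes_{\Sigma_n}j^{\square n}$, $n\ge1$.*

*Proof.* The object $B_y$ is the reflexive coequalizer of

$$A[K\sqcup K']_y\rightrightarrows A[K']_y.$$

One map applies $j$ to the letters from $K$, and the other absorbs them into $A$. Neither increases degree. Let $B_n$ be the coequalizer of the parts of degree at most $n$. Then $B_0=A_y$ and $\operatorname{colim}B_n=B_y$.

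On degree-$n$ words with at least one letter from $K$, absorbing all such letters defines maps to $B_{n-1}$. By the relations in $B_{n-1}$, we get the same result by absorbing any nonempty set of these letters and applying $j$ to the rest. The maps therefore assemble into a map from the source of $U_n\otimes_{\Sigma_n}j^{\square n}$ to $B_{n-1}$. The resulting pushout adjoins exactly the generators and relations of degree $n$, so it is $B_n$. ∎

**Proof of Theorem (a).** Let $j$ be a generating trivial cofibration with cofibrant source, placed in one colour. By Lemma 5, Corollary 4 and (H), every pushout of $O(j)$ is, in each colour, an objectwise cofibration and a weak equivalence. By (H), so is every transfinite composite of such pushouts. Transfer applies. ∎

## 6. The nonsymmetric case

We repeat the construction without reordering entries.

**Lists.** A morphism $c\to(d_1,\dots,d_n)$ is now a decomposition

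$$c=g_0b_1g_1\cdots b_ng_n$$

into consecutive nonempty *blocks* $b_k$ and possibly empty *gaps* $g_k$, together with maps $|b_k|\to d_k$ and $|g_k|\to\mathbf 1$. The hom object is the corresponding coproduct of tensor products of mapping objects.

Composition is again by tensoring and composing. A gap of the first morphism that lies inside a block of the second joins that block. Any other gap joins the unique gap of the second morphism that it meets. Concatenation is a monoidal structure, which on morphisms tensors the two adjacent outer gaps. The functor $|-|$ is strong monoidal, and again $Y_\emptyset=R\mathbf 1$.

**The Quillen equivalence.** In Lemma 1, take $pc=(e,c_1,e,\dots,c_m,e)$. Define $p$ on morphisms as follows.

- On a block, delete the interior copies of $e$ using $e\to\mathbf 1$, then apply the old map.
- Send a gap, with its interior and adjacent copies of $e$, to the corresponding $e$ of the target. To do so, keep the first copy, delete the others, and apply the old map to $\mathbf 1$.
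- Let all new gaps be empty, with identity maps.

Discarding the copies of $e$, or merging all entries, again gives natural maps $c\leftarrow pc\to stc$. The rest of §3 is unchanged, with pushout products taken on either side.

**The coproduct formula.** For a presheaf $H$ on $\mathcal C^{\otimes(n+1)}$, put

$$H\langle X_1,\dots,X_n\rangle=\int^{z_0,\dots,z_n}H(z_0,\dots,z_n)\otimes Y_{z_0}\otimes X_1\otimes Y_{z_1}\otimes\dots\otimes X_n\otimes Y_{z_n}.$$

For an external product $H=Z_0\boxtimes\dots\boxtimes Z_n$, this is $Z_0\otimes X_1\otimes Z_1\otimes\dots\otimes X_n\otimes Z_n$.

For $d\neq\emptyset$, define $\mathcal C^\circ(b,d)$ like $\mathcal C(b,d)$, but with the two outer gaps omitted. For nonempty lists $d^1,\dots,d^n$, we have

$$H\langle Y_{d^1},\dots,Y_{d^n}\rangle(c)\cong\coprod_{c=z_0b_1z_1\cdots b_nz_n}H(z_0,\dots,z_n)\otimes\bigotimes_{k=1}^n\mathcal C^\circ(b_k,d^k).\tag{3}$$

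As with (1), it suffices to check this for representable $H$. In that case, cut $c$ just before the first block and just after the last block belonging to each $d^k$.

The right side of (3) preserves objectwise equivalences in $H$. In particular, $Y_d\otimes-$ and $-\otimes Y_d$ preserve objectwise equivalences. So Lemma 2 holds on both sides, and gives the very strong unit axiom.

**The analogue of Corollary 4.** Let $j$ be a trivial cofibration with cofibrant source. Write $H\langle j\rangle$ for the corner map of the $n$-cube $H\langle j,\dots,j\rangle$. We claim that it is an objectwise cofibration and a weak equivalence.

Use the product cells from the proof of Lemma 3, ignoring the group action. They build the source and then the target of $H\langle j\rangle$ from maps $H\langle Y_{d^1},\dots,Y_{d^n}\rangle\otimes i$, where $i$ is a cofibration and the $d^k$ are nonempty. So $H\langle j\rangle$ is an objectwise cofibration. By (3) and the gluing lemma in $\mathcal V$, its source and target preserve objectwise equivalences in $H$.

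We may therefore assume that $H$ is a complex of cells $(Y_{z_0}\boxtimes\dots\boxtimes Y_{z_n})\otimes i$. Then $H\langle j\rangle$ is a transfinite composite of pushouts of maps

$$(Y_{z_0}\otimes i)\,\square\,(j\otimes Y_{z_1})\,\square\cdots\square\,(j\otimes Y_{z_n}).$$

These are trivial cofibrations by §3, which proves the claim.

**Proof of Theorem (b).** For a nonsymmetric operad $O$ in $\mathcal V$, formula (2) becomes

$$A[X]_y=\coprod_{n\geq0}U_n\langle X,\dots,X\rangle,$$

with $U_n$ a presheaf on $\mathcal C^{\otimes(n+1)}$; compare [Mu2]. Indeed, for a free algebra $A=O(Z)$, take

$$U_n=\coprod_{m_0,\dots,m_n}O(n+m_0+\dots+m_n)\otimes\bigl(Z^{\otimes m_0}\boxtimes\dots\boxtimes Z^{\otimes m_n}\bigr),$$

summing also over the colours of the letters from $Z$. Substitution within each external factor, followed by composition in $O$, makes this functorial in maps of free algebras. For general $A$, take the coequalizer induced by $O(O(A))\rightrightarrows O(A)$.

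The proof of Lemma 5 now filters a free extension by pushouts of the maps $U_n\langle j\rangle$. The claim, (H) and transfer give the model structure on algebras.

For left or right modules over a monoid $Z$, colimits are computed in $\mathcal N$ and the free maps are $Z\otimes j$ or $j\otimes Z$. These are instances of the claim, so transfer applies again. ∎

## 7. Complements

Return to the symmetric case.

**Proposition 6 (rectification).** *An entrywise weak equivalence $\phi\colon O\to O'$ of operads in $\mathcal N$ with the same colours induces a Quillen equivalence between their categories of algebras.*

*Proof.* First, $K\otimes-$ preserves all weak equivalences when $K$ is cofibrant. Indeed, by Lemma 2 and its proof, $E\otimes\widetilde Z\to Z$ is a functorial cofibrant replacement that remains a weak equivalence after tensoring with $K$.

Let $j$ be a cofibration with cofibrant source. By the preceding paragraph, Lemma 3 and (H), the source and target of $Z\otimes_{\Sigma_n}j^{\square n}$ preserve weak equivalences in the $\Sigma_n$-presheaf $Z$.

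Restriction along $\phi$ preserves and detects fibrations and weak equivalences. So it suffices to show that $A\to\phi^*\phi_!A$ is a weak equivalence for every cellular algebra $A$. We show by induction over cells that $O_A\to O'_{\phi_!A}$ is an entrywise weak equivalence. Arity zero is the required statement, and for the initial algebra the map is $\phi$.

Lemma 5 holds with extra marked inputs $\vec x$ carried through its proof; see also [PS2, §5]. Thus attaching $j$ in colour $x$ changes $O_A(\vec x;y)$ by successive pushouts of

$$O_A(x,\dots,x,\vec x;y)\otimes_{\Sigma_n}j^{\square n},$$

naturally in $(O,A)$. These are objectwise cofibrations. By the inductive hypothesis, $\phi$ induces weak equivalences on their sources and targets. Now (H) gives the successor step. It also gives the limit step, since enveloping operads commute with filtered colimits. ∎

**Remark (why lists).** For presheaves on $\mathcal G$ itself, convolution with a representable need not preserve objectwise equivalences.

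Let $\mathcal M=\mathcal G$ be the poset of subsets of $T=\mathbb Z/2$, with Minkowski sum, discrete mapping spaces and the trivial model structure. For a simplicial presheaf $F$ on this poset,

$$(Y_T\otimes F)(T)=F(\{0\})\sqcup_{F(T)}F(\{1\}).$$

This strict pushout is not homotopy invariant. So the flatness asserted for the unlocalized presheaf category in §3.4 of the arXiv version of [BC] fails in this example. On lists, formula (1) supplies the homotopy invariance that is needed.
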